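# A short proof of the Blum-style axioms for ordinary differentially large fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** León Sánchez and Tressl showed that differential largeness, for one derivation and in any characteristic, can be tested on single equations in one differential variable. We give a short proof of their theorem that quotes no result of differential algebra. A linear projection moves a solution of a given system into a finitely generated field, and one auxiliary linear differential equation turns the system into a single equation. As a consequence we obtain a shorter axiom scheme.

**Contents**

1. Introduction
2. Reduction to one differential variable
3. The axioms for differential largeness

## 1. Introduction

Differentially large fields are due to León Sánchez and Tressl [LST24] and are modelled on the large fields of Pop [Pop96]. Largeness of a field $K$ means that the $K$-points of an irreducible $K$-variety are Zariski dense as soon as one of them is smooth. Differential largeness asks in addition that, in differential field extensions of $K$, being e.c. (existentially closed) as a field implies being e.c. as a differential field.

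The main theorem of [LST23], Theorem 2.8 there, characterises this property for a single derivation by axioms in one variable, similar to those of Blum for differentially closed fields. We reprove it in full, and in arbitrary characteristic, in 3.3 below.

The difficulty is to get from one equation in one variable to arbitrary systems. In [LST23] this takes three stages. First, Kolchin's differential basis theorem, a separability lemma of Kolchin and the extension theorem for derivations produce a differentially algebraic solution. Next, the differential primitive element theorem gives a single generator. Finally, the generator is specialised into $K$ by means of the description of separable prime differential ideals in [ILS23], differential division and compactness. We know of no other proof. The later topological axioms of Kaplan and Kesting [KK25], for instance, are derived from the theorem.

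None of these tools is used here. In Section 2 the first stage is replaced by the remark that a derivation followed by a linear projection is a derivation, see 2.1. For the second stage, given a solution $(a_0,\dots,a_{m-1})$, we adjoin a generic solution $y$ of
$$\delta^{md}y=a_0y+a_1\delta^dy+\dots+a_{m-1}\delta^{(m-1)d}y$$
with $d$ large. By the chain rule, each $a_i$ is then, up to sign, a partial derivative of the minimal polynomial of $y$ divided by the separant, see 2.4. Since the separant is the only denominator, the third stage becomes a substitution. Section 3 contains the proof of the theorem and the shorter axiom scheme 3.4.

Recovering the $a_i$ by differentiating the relation satisfied by a generic linear form $\sum u_ia_i$ is a classical device. It belongs to the theory of primitive elements (see [Kol42], [Sei52] and [Kol73, §II.8]) and is also used for differential Chow forms [GLY13]. To obtain a primitive element one must afterwards specialise the $u_i$, which requires a hypothesis on the base field. In characteristic zero Pogudin [Pog15] moved that hypothesis to the extension field. Our variation is to take both the $u_i$ and the linear form to be derivatives of one new element, so that neither the specialisation nor the hypothesis is needed.

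Beyond textbook algebra, we quote only the plane curve test for largeness of pure fields, 3.2(ii), which plays the same role in [LST23]. Throughout, differential fields have one derivation and arbitrary characteristic.

## 2. Reduction to one differential variable

Fix a differential field $(K,\delta)$. Recall that $K$ is e.c. in an extension $L$ as a field if every finite system of polynomial equations over $K$ that is solvable in $L$ is solvable in $K$. Being e.c. as a differential field is defined in the same way with differential polynomials. Inequations may be allowed in both cases, because $q\neq0$ can be written as $qz=1$ with a new variable $z$.

**2.1. Lemma.** *Let $\Sigma$ be a finite set of differential polynomials over $K$, and let the finite tuple $a$ solve $\Sigma=0$ in a differential field extension $(L,\delta)$. Then there are a field $F$ with $K(a)\subseteq F\subseteq L$, finitely generated over $K$, and a derivation $D$ of $F$ extending that of $K$, such that $a$ solves $\Sigma=0$ in $(F,D)$.*

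*Proof.* Let $r$ bound the orders of the members of $\Sigma$ and put $F=K(a,\delta a,\dots,\delta^ra)$. Choose an $F$-linear map $\pi:L\to F$ that is the identity on $F$, and let $D=\pi\circ\delta|_F$. This map is additive, and for $u,v\in F$ we have
$$D(uv)=\pi(u\,\delta v+v\,\delta u)=u\,Dv+v\,Du.$$
Moreover $Du=\delta u$ whenever $u,\delta u\in F$. Hence $D$ agrees with $\delta$ on $K$, and $D^ja=\delta^ja$ for $j\le r$. ∎

For separable $L/K$, the deeper result [LST23, 2.5] covers infinite sets $\Sigma$ as well, but existential closedness only concerns finite ones. A related statement for more general operators is in [Gog26, §4.2].

**2.2. Notation.** We write $K\{x\}=K[x_0,x_1,\dots]$, where $\delta x_j=x_{j+1}$, and $\partial_j=\partial/\partial x_j$. The order of $f\in K\{x\}\setminus K$ is the largest $n$ such that $x_n$ occurs in $f$, and its separant is $s_f=\partial_nf$. Elements of $K$ have order $-1$. If $f^\delta$ is obtained by applying $\delta$ to the coefficients of $f$, then
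$$\delta f=f^\delta+\sum_j x_{j+1}\,\partial_jf. \tag{2.1}$$

For an element $y$ of a differential field extension of $K$ we put $y_j=\delta^jy$ and $f(y)=f(y_0,y_1,\dots)$. Suppose the $y_j$ are algebraically dependent over $K$, and let $n$ be least such that $y_0,\dots,y_n$ are dependent. The polynomials in $K[x_0,\dots,x_n]$ vanishing at $y$ form a prime ideal of height one. It is therefore generated by an irreducible polynomial $f$, necessarily of order $n$. We call $f$ a **minimal polynomial** of $y$ over $K$.

The next lemma is known, cf. [ILS23, §3]. We include a direct proof.

**2.3. Lemma.** *Let $E/K$ be an extension of differential fields such that $K$ is e.c. in $E$ as a field. Suppose $y\in E$ has a minimal polynomial $f$ over $K$, of order $n$.*

(i) *We have $s_f(y)\ne0$.*

(ii) *The ring $R=K[y_0,\dots,y_n,s_f(y)^{-1}]$ is closed under $\delta$. If $c\in K$ satisfies $f(c)=0$ and $s_f(c)\neq0$, then there is a differential $K$-algebra homomorphism $R\to K$ sending $y$ to $c$.*

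*Proof.* (i) Suppose $s_f(y)=0$. Then $f$ divides $s_f$, so $s_f=0$. By (2.1), $\delta f$ now lies in $K[x_0,\dots,x_n]$ and has total degree at most $\deg f$. It vanishes at $y$, so $\delta f=\lambda f$ for some $\lambda\in K$. Applying $\partial_{j+1}$ to (2.1) gives
$$\partial_jf=\lambda\,\partial_{j+1}f-\delta(\partial_{j+1}f).$$
By downward induction from $\partial_nf=0$, all $\partial_jf$ are zero. Hence $K$ has characteristic $p>0$ and $f\in K[x_0^p,\dots,x_n^p]$.

Write $f=\sum_le_lq_l^p$, where the $e_l\in K$ are linearly independent over $K^p$ and the $q_l\in K[x_0,\dots,x_n]$ are nonzero of degree less than $\deg f$. Then $q_l(y)\neq0$. So $\sum_le_lz_l^p=0$ has a nontrivial solution in $E$ and none in $K$, a contradiction.

(ii) By (2.1), $\delta f=s_f\,x_{n+1}+r$ with $r\in K[x_0,\dots,x_n]$. Thus $y_{n+1}=-r(y)/s_f(y)\in R$, and $R$ is closed under $\delta$.

Given $c$, the assignment $y_j\mapsto\delta^jc$ for $j\le n$ defines a $K$-algebra homomorphism $\varphi:R\to K$, because $f(c)=0\neq s_f(c)$. As $\delta f$ also vanishes at $c$, we get $\varphi(y_{n+1})=-r(c)/s_f(c)=\delta^{n+1}c$. So $\varphi\circ\delta$ and $\delta\circ\varphi$ agree on $K$ and on $y_0,\dots,y_n$, hence on $R$. ∎

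The following proposition is the main step. It needs no assumption on $K$.

**2.4. Proposition.** *Let $F/K$ be an extension of differential fields of finite transcendence degree and let $a_0,\dots,a_{m-1}\in F$, where $m\geq1$. Fix an integer $d>\operatorname{tr.deg}(F/K)$ and put $N=md$. Extend the derivation of $F$ to the rational function field $E=F(y_0,\dots,y_{N-1})$ by*
$$\delta y_j=y_{j+1}\quad(j<N-1),\qquad \delta y_{N-1}=\sum_{i<m}a_i\,y_{id}.$$
*Then $y=y_0$ has a minimal polynomial $f$ over $K$, of order $N+k$ with $0\le k<d$, and*
$$(\partial_{id+k}f)(y)+a_i\,s_f(y)=0\qquad\text{for all } i<m. \tag{2.2}$$

*Proof.* The elements $y_0,\dots,y_{N-1}$ are algebraically independent over $K$, while $\operatorname{tr.deg}(E/K)<N+d$. So $f$ exists and has order $N+k$ with $0\le k<d$.

For $0\le j\le k$ the Leibniz rule gives
$$y_{N+j}=\sum_{i<m}\ \sum_{l=0}^{j}\binom jl\,\delta^{j-l}(a_i)\,y_{id+l}.$$
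Since $l<d$, the indices $id+l$ are pairwise distinct and less than $N$. Hence the indeterminate $y_{id+k}$ does not occur in $y_{N+j}$ for $j<k$, and it occurs in $y_{N+k}$ with coefficient $a_i$.

Now $f(y_0,\dots,y_{N+k})=0$ is an identity in the polynomial ring $F[y_0,\dots,y_{N-1}]$. Its partial derivative with respect to $y_{id+k}$ is (2.2). ∎

**2.5. Example.** Let $F=K(a)$ with $a$ transcendental over $K$ and $\delta a=a^2$. Take $m=1$ and $d=2$. Then $y_2=ay_0$ and $y_3=a^2y_0+ay_1$, so $k=1$ and $f=x_0x_3-x_1x_2-x_2^2$. Here (2.2) reads $-y_2+ay_0=0$. Every $c\neq0$ with $f(c)=0$ gives the solution $\delta^2c/c$ of $\delta z=z^2$.

## 3. The axioms for differential largeness

**3.1. Definition.** ([LST23, 2.1]) We call $(K,\delta)$ **differentially large** when the field $K$ is large, and $K$ is e.c. as a differential field in each differential field extension in which it is e.c. as a field.

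Consider a system of equations and inequations given by members of $K\{x\}$ of order at most $n$. An **algebraic solution** in $K$ is a point of $K^{n+1}$ satisfying it. A **differential solution** in $K$ is an element $c\in K$ such that $(c,\delta c,\dots,\delta^nc)$ is an algebraic solution.

We need two standard facts about pure fields.

**3.2. Facts.**

(i) If $V$ is an irreducible affine $K$-variety and $V(K)$ is Zariski dense in $V$, then $K$ is e.c. in $K(V)$. Indeed, finitely many elements of $K(V)$ lie in some $K[V][q^{-1}]$ with $q\ne0$, and we may evaluate them at a $K$-point where $q$ does not vanish. In particular, an infinite field is e.c. in every rational function field over it.

(ii) [Jar11, Lemma 5.3.1] Call a zero of $P\in K[X,Y]$ *simple* if $\partial P/\partial Y$ does not vanish there. Then $K$ is large if and only if each absolutely irreducible $P\in K[X,Y]$ with a simple zero in $K^2$ has infinitely many simple zeros in $K^2$.

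**3.3. Theorem.** (León Sánchez and Tressl [LST23, 2.8]) *For a differential field $(K,\delta)$ of any characteristic, the following are equivalent.*

(i) *$(K,\delta)$ is differentially large.*

(ii) *The field $K$ is large, and the following holds for all $f,g\in K\{x\}$ with $g\ne0$ and $\operatorname{ord}(f)>\operatorname{ord}(g)$: whenever $f=0\ \&\ s_f\neq0$ has an algebraic solution in $K$, the system $f=0\ \&\ g\ne0$ has a differential solution in $K$.*

(iii) *The following holds for all $f,g\in K\{x\}$ with $\operatorname{ord}(f)\ge1$ and $\operatorname{ord}(f)\ge\operatorname{ord}(g)$: whenever $f=0\ \&\ g\,s_f\neq0$ has an algebraic solution in $K$, it has infinitely many differential solutions in $K$.*

*Proof.* **(i) ⇒ (ii) and (iii).** Let $f,g$ be as in (ii) or (iii), and let $n=\operatorname{ord}(f)$. The case $n=0$ of (ii) is trivial, so assume $n\ge1$. Let $b\in K^{n+1}$ be the given algebraic solution. Write $f=hh_1$ with $h$ irreducible and $h(b)=0$. Then
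$$0\ne s_f(b)=(\partial_nh)(b)\,h_1(b),$$
so $b$ is a smooth point of the hypersurface $V$ defined by $h$. By largeness and 3.2(i), $K$ is e.c. as a field in $K(V)=K(y_0,\dots,y_n)$, where $y_j$ is the class of $x_j$.

As $\partial_nh\neq0$, the elements $y_0,\dots,y_{n-1}$ are algebraically independent over $K$, and $y_n$ is separably algebraic over $K(y_0,\dots,y_{n-1})$. Hence $\delta$ extends to $K(V)$ with $\delta y_j=y_{j+1}$ for $j<n$. By (i), $K$ is e.c. in $K(V)$ as a differential field.

The element $y=y_0$ satisfies $f(y)=0$. In case (ii), $g(y)\ne0$ because $g$ is nonzero of order less than $n$. In case (iii), $(gs_f)(y)\neq0$ because $gs_f$ does not vanish at $b$ and so is not divisible by $h$. Since $y\notin K$, it also satisfies any finitely many inequations $x_0\ne c$ with $c\in K$. So in either case the required system has infinitely many differential solutions in $K$.

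**(ii) or (iii) ⇒ (i).** We first note that either condition implies that $K$ is large and has the following property.

> $(*)$ If $f\in K\{x\}$ is irreducible of order $n\ge1$ and $f=0\ \&\ s_f\neq0$ has an algebraic solution in $K$, then this system has a differential solution in $K$.

Under (iii), take $g=1$ to get $(*)$. Largeness follows from 3.2(ii) on taking $f=P(x_0,x_1)$ and $g=1$. Under (ii), largeness is assumed. For $f$ as in $(*)$ we have $s_f\neq0$, so $f$ and $s_f$ are coprime in $K(x_0,\dots,x_{n-1})[x_n]$ by Gauss's lemma. Hence there are $u,v\in K[x_0,\dots,x_n]$ such that $g=uf+vs_f$ is nonzero of order less than $n$. Applying (ii) to $f$ and $g$ gives $(*)$.

Now let $L$ be a differential field extension in which $K$ is e.c. as a field. Let $a=(a_0,\dots,a_{m-1})\in L^m$ solve a finite system $\Sigma=0$ of differential polynomial equations over $K$. We must solve $\Sigma=0$ in $K$.

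Take $(F,D)$ as in 2.1, and apply 2.4 to $(F,D)$ and $a$ to obtain $E$, $y$ and $f$. Let $n=\operatorname{ord}(f)$, so $n\ge1$. As fields, $K$ is e.c. in $F$ because $F\subseteq L$. Large fields are infinite, so $F$ is e.c. in $E$ by 3.2(i). Hence $K$ is e.c. in $E$ as a field.

By 2.3(i), $(y_0,\dots,y_n)$ satisfies $f=0\ \&\ s_f\ne0$. This system therefore has an algebraic solution in $K$, and by $(*)$ it has a differential solution in $K$. So 2.3(ii) gives a differential $K$-algebra homomorphism
$$\varphi:R=K[y_0,\dots,y_n,s_f(y)^{-1}]\longrightarrow K.$$
By (2.2), every $a_i$ lies in $R$. The derivation of $E$ extends $D$, so $a$ solves $\Sigma=0$ in $R$. Therefore $\varphi(a)$ solves $\Sigma=0$ in $K$. ∎

If irreducibility is dropped from $(*)$, largeness comes for free. This gives an axiom scheme that mentions only one polynomial.

**3.4. Corollary.** *A differential field $(K,\delta)$ is differentially large if and only if, for every $f\in K\{x\}$ of order at least $1$, the system $f=0\ \&\ s_f\neq0$ has a differential solution in $K$ whenever it has an algebraic solution in $K$.*

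*Proof.* The condition is necessary by 3.3(iii). For the converse, the proof of 3.3 derived (i) from largeness and $(*)$ alone, so it suffices to show that $K$ is large. Taking $f=x_1-1$ shows that $\delta\ne0$, so $K$ is infinite.

Suppose that the simple zeros of some $P\in K[X,Y]$ in $K^2$ are exactly $(u_1,v_1),\dots,(u_r,v_r)$, with $r\geq1$. Put
$$g=\prod_{l=1}^r(x_1-\delta u_l),\qquad f=g\cdot P(x_0,x_2).$$
Then $s_f=g\cdot\frac{\partial P}{\partial Y}(x_0,x_2)$. For any $w\in K$ different from all $\delta u_l$, the point $(u_1,w,v_1)$ is an algebraic solution of $f=0\ \&\ s_f\ne0$. Let $c\in K$ be a differential solution. Then $g(c)\neq0$, and $(c,\delta^2c)$ is a simple zero of $P$. Thus $c=u_l$ for some $l$, which contradicts $g(c)\ne0$. By 3.2(ii), $K$ is large. ∎
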